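\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\rx{\mathsf{R}_{X}}
\newcommand\comodx{\mathsf{Comod}_{X_{+}}}
\newcommand\sset{\mathsf{sSet}}
\newcommand\E{\mathcal E}
\newcommand\J{\mathcal J}
\newcommand\Kan{\mathrm{Kan}}
\newcommand\hf{\mathrm{hf}}
\newcommand\HZ{\mathcal H\mathbb Z}
\newcommand\Hq{\mathcal Hq^{*}}
\newcommand\tX{\widetilde X}
\newcommand\Sing{\operatorname{Sing}}

\begin{document}

\title{Comodules as retractive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a simplicial set $X$. Hess and Shipley proved that an adjunction between retractive spaces over $X$ and $X_{+}$-comodules is a Quillen equivalence once both categories are localized at a homology theory. We give a short proof of their theorem by showing that this adjunction is an equivalence of ordinary categories. The local model structure on comodules and the Quillen equivalence follow at once, and the unlocalized model structure follows from Whitehead's theorem and the small object argument. No left- or right-induction theorem is needed.

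We deduce the comodule model for the Waldhausen $K$-theory of $X$, and we correct an assertion about change of base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{hs}, Hess and Shipley described the Waldhausen $K$-theory $A(X)$ of a simplicial set $X$ in terms of comodules over $X_{+}$. Their main theorem \cite[Theorem 1.1]{hs} equips the category $\comodx$ of such comodules with a model structure and compares it, after homological localization, with the category $\rx$ of retractive spaces over $X$.

In this article we derive that theorem from one observation: collapsing $X$ in a retractive space $X\xrightarrow{i}Z\xrightarrow{r}X$ loses no information, provided that the coaction is retained. The coaction on $Z/X$ records $r(z)$ for every simplex $z$ outside $i(X)$. If a face $d_{k}z$ has been collapsed, then it lies in $i(X)$, so it can be recovered as $d_{k}z=i(d_{k}r(z))$.

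\subsection{The homotopy theory of comodules}

The functors in the following statement are those of \cite{hs}. We recall them in Definition \ref{defn:functors}.

\begin{thm}[Theorems \ref{thm:equiv}, \ref{thm:local} and \ref{thm:kan}, Proposition \ref{prop:products}]\label{thm:intro}
Fix a simplicial set $X$ and a generalized reduced homology theory $\E_{*}$.
\begin{enumerate}
\item The functors
$$-/X:\rx\rightleftarrows\comodx:-\star X$$
form an adjoint equivalence of categories, compatible with pushforward along maps of the base.
\item Each of $\rx$ and $\comodx$ has two cofibrantly generated, left proper model structures whose cofibrations are the injective maps. The weak equivalences are the underlying weak homotopy equivalences in the first, and the underlying $\E_{*}$-equivalences in the second. We indicate them by the subscripts $\Kan$ and $\E$.
\item The adjunction is a Quillen equivalence between $(\rx)_{\E}$ and $(\comodx)_{\E}$. Both functors preserve and reflect the cofibrations, fibrations and weak equivalences of these structures.
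\item Both model structures on $\comodx$ are simplicial, and both are monoidal when $X$ is a simplicial monoid.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{hs}. It also contains the more detailed statements \cite[Theorems 3.1, 4.1, 4.2 and 4.8]{hs}, apart from the last clause of Theorem 4.2 there, which concerns change of base along a map $a:X'\to X$. We treat that clause in Section \ref{sec:base}. The map $a$ always induces a Quillen pair, which is a Quillen equivalence if $a$ is a weak homotopy equivalence. The assertion that it suffices for $a$ to be an $\E_{*}$-equivalence is false (Example \ref{ex:base}).

\subsection{Consequences for Waldhausen $K$-theory}

Let $\rx^{\hf}$ be Waldhausen's category of homotopically finite retractive spaces. Its objects are those joined, by a zigzag of weak homotopy equivalences in $\rx$, to an object with finitely many nondegenerate simplices outside $X$. Its $K$-theory, with respect to injective maps and weak homotopy equivalences, is $A(X)$ \cite[\S 2.1]{waldhausen}. Using $\E_{*}$-equivalences instead gives a spectrum $A(X;\E_{*})$. Let $\comodx^{\hf}$ consist of the comodules $Y$ for which $Y\star X$ lies in $\rx^{\hf}$.

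When $X$ is connected, with universal cover $q:\tX\to X$, a map $f$ of retractive spaces or of comodules is an \emph{$\Hq$-equivalence} if its pullback $q^{*}f$ is an integral homology equivalence.

\begin{cor}\label{cor:k}
There is a natural weak equivalence
$$A(X;\E_{*})\xrightarrow{\simeq}K\big((\comodx^{\hf})_{\E}\big).$$
For connected $X$ there is also a natural weak equivalence
$$A(X)\xrightarrow{\simeq}K\big((\comodx^{\hf})_{\Hq}\big).$$
\end{cor}

These are the comodule models of \cite[Theorem 1.3, Corollaries 1.4 and 1.5]{hs}; see Remark \ref{rmk:finite} for the finiteness conventions. The results of \cite{hs} on stabilization and on modules over $\Omega X$ are separate theorems, which we do not treat.

\subsection{Remarks on earlier work}

Hess and Shipley construct the model structures on $\comodx$ by left-induction \cite{bhkkrs}, \cite{hkrs}, which rests on a theorem of Makkai and Rosick\'y \cite{mr}. They give a second construction, by right-induction, for the $\E_{*}$-local structure only. Later work such as \cite{bm} quotes their existence theorem.

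They also show that the counit of the adjunction is invertible and that the unit is an $\E_{*}$-equivalence, and the formulas in Section \ref{sec:equiv} are theirs. However, they state that the adjunction is an equivalence of categories only when $X$ is a point \cite[Remarks 2.12 and 3.3]{hs}; see Remark \ref{rmk:cylinder}. The new point here is that the unit is invertible too, and we know of no earlier source for this.

The unpointed analogue is well known: comodules over $X$ for the cartesian product are objects over $X$ (see, e.g., \cite{bp}, \cite{hjr}). P\'eroux and Shipley \cite{ps} analyze comonoids in pointed sets by a counit argument like that of Lemma \ref{lem:labels}. The passage from countable to arbitrary acyclic cofibrations in Section \ref{sec:kan} follows the classical argument of Bousfield \cite[\S 11]{bousfield}; see also \cite{jardine}.

\subsection{Structure of this article}

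In Section \ref{sec:categories} we describe comodules simplex by simplex, and in Section \ref{sec:equiv} we prove the equivalence of categories. Section \ref{sec:model} completes the proof of Theorem \ref{thm:intro}. Section \ref{sec:applications}, on which that proof does not depend, treats $K$-theory and change of base.

\subsection{Notation and conventions}

\begin{itemize}
\item We write $\sset$ and $\sset_{*}$ for simplicial sets and pointed simplicial sets. A basepoint and all its degeneracies are written $*$, and $\theta^{*}$ denotes a simplicial operator.
\item As in \cite{bousfield}, homology theories invert weak homotopy equivalences and satisfy the limit (equivalently, wedge) axiom. A simplicial map $f$ is an \emph{$\E_{*}$-equivalence} if $\E_{*}(f_{+})$ is invertible. For pointed $f$ this holds if and only if $\E_{*}(f)$ is invertible.
\item A map of comodules or of retractive spaces is called injective, a weak homotopy equivalence, or an $\E_{*}$-equivalence if its underlying simplicial map is.
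\end{itemize}

Besides textbook material \cite{hatcher}, \cite{hirschhorn}, \cite{hovey}, the proof of Theorem \ref{thm:intro} uses two results, both of which are also taken as given in \cite{hs}.

\begin{enumerate}
\item[(A)] The injective maps and the $\E_{*}$-equivalences are the cofibrations and weak equivalences of a cofibrantly generated model structure on $\sset$ \cite[10.2 and 11.3]{bousfield}.
\item[(B)] Overcategories and undercategories of a cofibrantly generated model category are cofibrantly generated model categories, with cofibrations, fibrations and weak equivalences defined on underlying maps \cite{hirschhorn-over}.
\end{enumerate}

\section{Retractive spaces and comodules}\label{sec:categories}

An object of $\rx$ is a simplicial set $Z$ with maps $i:X\to Z$ and $r:Z\to X$ satisfying $ri=\mathrm{Id}_{X}$, and morphisms respect $i$ and $r$. Thus $\rx$ is the category of pointed objects in the presheaf category $\sset/X$. In particular it is locally presentable. Applying (B) to the Kan model structure and to (A) gives the cofibrantly generated model categories $(\rx)_{\Kan}$ and $(\rx)_{\E}$.

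The diagonal of $X$ makes $X_{+}$ a comonoid in $(\sset_{*},\wedge)$. An object of $\comodx$ is a pointed simplicial set $Y$ with a counital, coassociative coaction $\rho:Y\to Y\wedge X_{+}$. The forgetful functor $U:\comodx\to\sset_{*}$ reflects isomorphisms. It also preserves colimits, since it is left adjoint to the cofree functor $-\wedge X_{+}$.

\begin{lem}\label{lem:labels}
A comodule structure on a pointed simplicial set $Y$ amounts to a \emph{label} $\ell(y)\in X_{n}$ for each $n$-simplex $y\neq *$, such that
\begin{equation}\label{eqn:label}
\ell(\theta^{*}y)=\theta^{*}\ell(y)\quad\text{whenever }\theta^{*}y\neq *.
\end{equation}
A pointed map $f$ between comodules is a comodule map if and only if $\ell(f(y))=\ell(y)$ whenever $f(y)\neq *$. In particular, every pointed simplicial subset of a comodule is a subcomodule.
\end{lem}

\begin{proof}
The simplices of $Y\wedge X_{+}$ other than $*$ are the pairs $(y,x)$ with $y\neq *$. Counitality says that $\rho(y)$ has the form $(y,\ell(y))$ for $y\neq *$. Coassociativity is then automatic, since both composites send $y$ to $(y,\ell(y),\ell(y))$.

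The equation $\rho(\theta^{*}y)=\theta^{*}\rho(y)$ reads $*=*$ if $\theta^{*}y=*$, and is (\ref{eqn:label}) otherwise. Likewise, the equation $\rho(f(y))=(f\wedge X_{+})\rho(y)$ reads $*=*$ if $f(y)=*$, and $\ell(f(y))=\ell(y)$ otherwise.
\end{proof}

A simplicial map $a:X'\to X$ induces \emph{pushforward} functors $a_{*}$. On retractive spaces, $a_{*}Z=Z\cup_{X'}X$. On comodules, $a_{*}$ keeps the underlying pointed simplicial set and replaces $\ell$ by $a\ell$.

\section{The equivalence theorem}\label{sec:equiv}

The purpose of this section is to prove part (1) of Theorem \ref{thm:intro} and to see how the relevant classes of maps correspond.

\begin{thm}\label{thm:equiv}
The functors $-/X:\rx\rightleftarrows\comodx:-\star X$ form an adjoint equivalence. For every $a:X'\to X$ there is a natural isomorphism $(a_{*}Z)/X\cong a_{*}(Z/X')$.
\end{thm}

\begin{defn}\label{defn:functors}
For a retractive space $Z$, let $Z/X$ be the pointed simplicial set $Z_{+}/i(X)_{+}$. Its simplices other than $*$ are the simplices $z$ of $Z$ outside $i(X)$, and we label them by $\ell(z)=r(z)$.

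For a comodule $Y$, put
$$Y\star X=\{(*,x)\mid x\in X\}\ \sqcup\ \{(y,\ell(y))\mid y\neq *\}\ \subseteq\ Y\times X.$$
This is a simplicial subset by (\ref{eqn:label}). It is a retractive space via $x\mapsto(*,x)$ and the second projection.

On morphisms, $f/X$ is the induced map of quotients, and $g\star X$ is the restriction of $g\times X$. Both are well defined by Lemma \ref{lem:labels}.
\end{defn}

Note that $Y\star X$ is the pullback of $Y\xrightarrow{\rho}Y\wedge X_{+}\leftarrow Y\times X$, which is how it is defined in \cite{hs}.

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Consider the natural simplicial maps
\begin{align*}
\eta&:Z\to (Z/X)\star X, & z&\mapsto([z],r(z)),\\
\varepsilon&:(Y\star X)/X\to Y, & [(y,x)]&\mapsto y.
\end{align*}
The map $\eta$ sends $i(x)$ to $(*,x)$, and sends a simplex $z$ outside $i(X)$ to $(z,\ell(z))$. Every simplex of $(Z/X)\star X$ occurs exactly once in this list. Since $\eta$ also commutes with the retractions, it is an isomorphism in $\rx$.

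The simplices of $(Y\star X)/X$ other than $*$ are the pairs $(y,\ell(y))$ with $y\neq *$, and such a pair has label $\ell(y)$. Hence $\varepsilon$ is an isomorphism of comodules. The two triangle composites are $[z]\mapsto[([z],r(z))]\mapsto[z]$ and $(y,x)\mapsto([(y,x)],x)\mapsto(y,x)$, so $\eta$ and $\varepsilon$ are the unit and counit of an adjunction.

Finally, $(Z\cup_{X'}X)/X\cong Z/X'$ as pointed simplicial sets, and the label of $z$ is $ar(z)$ in both $(a_{*}Z)/X$ and $a_{*}(Z/X')$.
\end{proof}

It follows that $\comodx$ is locally presentable. It follows also that pushforward of comodules has a right adjoint $a^{*}$, corresponding to the right adjoint $a^{*}Z=X'\times_{X}Z$ on retractive spaces.

\begin{rmk}\label{rmk:cylinder}
The cylinder $Z=\Delta[1]\times X$ is proposed in \cite[Remark 3.3]{hs} as an object for which $(Z/X)\star X$ is not isomorphic to $Z$. In fact $Z/X$ is the cofree comodule $\Delta[1]\wedge X_{+}$, and the computation in \cite[Example 3.11]{hs} gives $(Z/X)\star X\cong\Delta[1]\times X$, in agreement with Theorem \ref{thm:equiv}.
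\end{rmk}

\begin{lem}\label{lem:classes}
Let $f$ be a map in $\rx$.
\begin{enumerate}
\item $f$ is injective if and only if $f/X$ is.
\item $f$ is an $\E_{*}$-equivalence if and only if $f/X$ is.
\item If $f$ is a weak homotopy equivalence, then so is $f/X$.
\end{enumerate}
\end{lem}

\begin{proof}
An injective $f$ maps the complement of $X$ injectively into the complement of $X$, so $f/X$ is injective. Conversely, $f$ is isomorphic to $(f/X)\star X$, a restriction of $(f/X)\times X$. This proves (1). For (2), apply the five lemma to the long exact sequences of the cofiber sequences $X_{+}\to Z_{+}\to Z/X$. Part (3) is the gluing lemma for the pushouts of $*\leftarrow X\hookrightarrow Z$.
\end{proof}

\section{Model structures on $\comodx$}\label{sec:model}

We now prove the remaining parts of Theorem \ref{thm:intro}. In all four model structures every object is cofibrant, so left properness is automatic \cite[Corollary 13.1.3]{hirschhorn}.

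\begin{thm}\label{thm:local}
The injective maps and the $\E_{*}$-equivalences are the cofibrations and weak equivalences of a cofibrantly generated model structure $(\comodx)_{\E}$. The adjunction
$$-/X:(\rx)_{\E}\rightleftarrows(\comodx)_{\E}:-\star X$$
is a Quillen equivalence in which both functors preserve and reflect cofibrations, fibrations and weak equivalences.
\end{thm}

\begin{thm}\label{thm:kan}
The injective maps and the weak homotopy equivalences are the cofibrations and weak equivalences of a cofibrantly generated model structure $(\comodx)_{\Kan}$.
\end{thm}

The two structures have the same cofibrations, and weak homotopy equivalences are $\E_{*}$-equivalences. Thus $(\comodx)_{\E}$ is a left Bousfield localization of $(\comodx)_{\Kan}$.

\subsection{The $\E_{*}$-local structure}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Carry the model structure $(\rx)_{\E}$ across the equivalence of categories of Theorem \ref{thm:equiv}. By Lemma \ref{lem:classes}(1) and (2), the cofibrations and weak equivalences so obtained are the stated ones. An adjoint equivalence under which the three classes of maps correspond is a Quillen equivalence.
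\end{proof}

\subsection{The Kan structure}\label{sec:kan}

The converse of Lemma \ref{lem:classes}(3) fails (Remark \ref{rmk:kan}), so Theorem \ref{thm:kan} needs a further argument. In this subsection a \emph{cofibration} of comodules is an injective map, and \emph{acyclic} refers to weak homotopy equivalences.

Let $\J$ contain one representative of each isomorphism class of acyclic cofibrations between comodules with countably many simplices. This is a set, since a pointed simplicial set admits only a set of labelings. A \emph{fibration} is a map with the right lifting property with respect to $\J$.

\begin{lem}\label{lem:countable}
Let $D\subseteq B$ be an acyclic inclusion of pointed simplicial sets. Every simplex $b$ of $B$ lies in a countable pointed simplicial subset $C$ for which $D\cap C\subseteq C$ is acyclic.
\end{lem}

\begin{proof}
By Whitehead's theorem \cite[Theorem 4.5]{hatcher}, applied to each component, there is a strong deformation retraction $H:|B|\times[0,1]\to|B|$ onto $|D|$. Let $C_{0}$ be generated by $b$ and the basepoint. Given a finite $C_{n}$, the set $H(|C_{n}|\times[0,1])$ is compact, so it lies in $|C_{n+1}|$ for some finite simplicial subset $C_{n+1}\supseteq C_{n}$. Put $C=\bigcup_{n}C_{n}$. Then $H$ restricts to a strong deformation retraction of $|C|$ onto $|D|\cap|C|=|D\cap C|$.
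\end{proof}

\begin{lem}\label{lem:lift}
Fibrations have the right lifting property with respect to all acyclic cofibrations of comodules.
\end{lem}

\begin{proof}
Consider a lifting problem for an acyclic inclusion $A\subseteq B$ and a fibration. Order by extension the partial lifts $(D,h)$, where $D$ is a subcomodule with $A\subseteq D\subseteq B$ and $A\subseteq D$ is acyclic. Homotopy groups commute with directed unions, so Zorn's lemma provides a maximal pair $(D,h)$. The inclusion $D\subseteq B$ is acyclic by two-out-of-three.

Given a simplex $b$ of $B$, choose $C$ as in Lemma \ref{lem:countable}. By Lemma \ref{lem:labels}, $D\cap C\subseteq C$ is an inclusion of comodules, so it is isomorphic to a member of $\J$. Hence $h|_{D\cap C}$ extends to a lift on $C$, and the two lifts glue to a lift on $D\cup C$. The inclusion $D\subseteq D\cup C$ is acyclic, being a pushout of $D\cap C\subseteq C$. Maximality gives $b\in D$. Thus $D=B$.
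\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kan}]
Since $\comodx$ is locally presentable, it is bicomplete and all its objects are small. The retract and two-out-of-three axioms are clear, and Lemma \ref{lem:lift} is one of the lifting axioms.

The small object argument \cite[Theorem 2.1.14]{hovey} factors every map as a relative $\J$-cell complex followed by a fibration. The first factor is an acyclic cofibration, because $U$ preserves colimits and sends $\J$ to acyclic cofibrations in $\sset_{*}$.

For the other factorization of a map $f$, factor $f\star X$ in $(\rx)_{\Kan}$ as a cofibration followed by an acyclic fibration, and apply $-/X$. By Theorem \ref{thm:equiv} and Lemma \ref{lem:classes}, this gives $f=pj$, where $j$ is a cofibration and $p$ is a weak homotopy equivalence with the right lifting property with respect to all cofibrations. In particular $p$ is an acyclic fibration.

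If $f$ is itself an acyclic fibration, then $j$ is acyclic, so $f$ lifts against $j$ by Lemma \ref{lem:lift}. Therefore $f$ is a retract of $p$, and $f$ lifts against all cofibrations. This is the remaining lifting axiom.

The set $\J$ detects the fibrations by definition. The cofibrations correspond to those of $(\rx)_{\Kan}$, so they are generated by the images of the maps $\partial\Delta[n]\sqcup X\to\Delta[n]\sqcup X$. These images are the inclusions $\partial\Delta[n]_{+}\to\Delta[n]_{+}$, labeled by the maps $\Delta[n]\to X$.
\end{proof}

\subsection{Simplicial and monoidal structures}

For a comodule $Y$ and a pointed simplicial set $K$, label $Y\wedge K$ by $\ell(y,k)=\ell(y)$. If $X$ is a simplicial monoid and $Y'$ is a second comodule, label $Y\wedge Y'$ by $\ell(y,y')=\ell(y)\ell(y')$, and label $S^{0}$ by the unit of $X$. These labelings satisfy (\ref{eqn:label}). The associativity and unit isomorphisms of the smash product preserve them, and so does the symmetry if $X$ is commutative.

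\begin{prop}\label{prop:products}
With these products, $(\comodx)_{\Kan}$ and $(\comodx)_{\E}$ are simplicial model categories. They are monoidal model categories if $X$ is a simplicial monoid.
\end{prop}

\begin{proof}
The functor $U$ sends both products to the smash product. Since $U$ preserves colimits and reflects isomorphisms, both products preserve colimits in each variable. They therefore have the required right adjoints, by local presentability. The unit axioms hold because all objects are cofibrant.

The pushout-product axioms can be checked after applying $U$. For weak homotopy equivalences this is \cite[Corollary 4.2.10]{hovey}. For $\E_{*}$-equivalences we use the usual cofiber argument, as in \cite{hs}. The pushout-product of inclusions $A\subseteq B$ and $A'\subseteq B'$ is an inclusion with cofiber $B/A\wedge B'/A'$. If $\E_{*}(B/A)=0$, then the homology theory $\E_{*}(B/A\wedge-)$ vanishes on $S^{0}$, hence everywhere, so this cofiber is $\E_{*}$-acyclic. The same holds with the two inclusions interchanged.
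\end{proof}

This completes the proof of Theorem \ref{thm:intro}.

\section{$K$-theory and change of base}\label{sec:applications}

\subsection{Proof of Corollary \ref{cor:k}}

By Theorem \ref{thm:equiv} and Lemma \ref{lem:classes}, the functor
$$-/X:(\rx^{\hf})_{\E}\to(\comodx^{\hf})_{\E}$$
is an equivalence of Waldhausen categories, compatible with pushforward. This proves the first assertion.

Now let $X$ be connected. The functor $q^{*}$ commutes with the equivalences of Theorem \ref{thm:equiv}, so by Lemma \ref{lem:classes}(2) over $\tX$, the $\Hq$-equivalences of retractive spaces correspond to those of comodules. It remains to compare weak homotopy equivalences with $\Hq$-equivalences in $\rx^{\hf}$. Following \cite[Proposition 2.18]{hs} we do this by suspending, although we do not need the fibration theorem used there.

The suspension $\Sigma Z$ in $\rx$ is obtained from the double mapping cylinder of $X\leftarrow Z\to X$ by collapsing $X\times\Delta[1]$ onto $X$, which does not change the weak homotopy type. The functor $\Sigma$ is exact, commutes with $q^{*}$ and with pushforward, and satisfies $(\Sigma Z)/X\cong(Z/X)\wedge S^{1}$. We claim that
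\begin{equation}\label{eqn:susp}
f\text{ is an $\Hq$-equivalence}\iff\Sigma^{2}f\text{ is a weak homotopy equivalence.}
\end{equation}
Indeed, $\Sigma q^{*}Z$ is connected, so $q^{*}\Sigma^{2}Z\cong\Sigma^{2}q^{*}Z$ is simply connected by van Kampen's theorem. By Lemma \ref{lem:classes}(2), $q^{*}f$ is a homology equivalence if and only if $q^{*}\Sigma^{2}f$ is. By simple connectivity, this holds if and only if $q^{*}\Sigma^{2}f$ is a weak homotopy equivalence. Since $q^{*}\Sigma^{2}f$ is a map of covering spaces over $\Sigma^{2}f$ that is bijective on fibers, (\ref{eqn:susp}) follows.

By (\ref{eqn:susp}), the $\Hq$-equivalences contain the weak homotopy equivalences, satisfy the gluing axiom, and are preserved by pushforward. Moreover, there are exact functors
$$\mathrm{Id}:(\rx^{\hf})_{\Kan}\to(\rx^{\hf})_{\Hq}\qquad\text{and}\qquad\Sigma^{2}:(\rx^{\hf})_{\Hq}\to(\rx^{\hf})_{\Kan},$$
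whose composite in either order is $\Sigma^{2}$. Suspension induces a self-equivalence of the $K$-theory of any Waldhausen category with a cylinder functor satisfying the cylinder axiom \cite[Proposition 1.6.2]{waldhausen}. The usual mapping cylinder satisfies that axiom in both categories above. Hence $\mathrm{Id}$ induces an equivalence on $K$-theory. \qed

\begin{rmk}\label{rmk:finite}
We have used Waldhausen's finiteness condition, which is the one recalled in \cite[\S 1.2]{hs}. In \cite[Notations 2.1 and 2.9]{hs}, finiteness is imposed only on the homotopy types of $UY$ and $Z/X$. Those two conditions also correspond under Theorem \ref{thm:equiv}, so the first assertion of Corollary \ref{cor:k} holds as well when they are used on both sides.
\end{rmk}

\subsection{Change of base}\label{sec:base}

\begin{prop}\label{prop:base}
For every $a:X'\to X$, the adjunction $a_{*}\dashv a^{*}$ is a Quillen pair for the $\E_{*}$-local structures, both on retractive spaces and on comodules.

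If $a$ is an $\E_{*}$-equivalence, then these pairs are Quillen equivalences if and only if the projection $X'\times_{X}Z\to Z$ is an $\E_{*}$-equivalence for every fibrant $Z$ in $(\rx)_{\E}$. This condition holds if $a$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
Theorems \ref{thm:equiv} and \ref{thm:local} identify the two adjunctions. On comodules $a_{*}$ does not alter underlying maps, so it is left Quillen.

Suppose that $a$ is an $\E_{*}$-equivalence. For any retractive space $Z'$ over $X'$, the map $Z'\to a_{*}Z'$ is a pushout of $a$ along an injection, so it is an $\E_{*}$-equivalence. A map $f:Z'\to a^{*}Z$ and its transpose $f^{\flat}$ give equal composites
$$Z'\xrightarrow{f}a^{*}Z\to Z\qquad\text{and}\qquad Z'\to a_{*}Z'\xrightarrow{f^{\flat}}Z.$$
The stated condition is therefore sufficient, by two-out-of-three. Taking $f$ to be the identity shows that it is necessary. Finally, if $Z$ is fibrant, then $r:Z\to X$ is in particular a Kan fibration, so the last assertion follows from right properness of the Kan model structure.
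\end{proof}

This argument is that of \cite[Lemma 4.6]{hs}. It is applied there to every $\E_{*}$-equivalence $a$, on the grounds that the model structure (A) is proper. That structure need not be right proper, however, and the conclusion can fail.

\begin{ex}\label{ex:base}
Take $\E_{*}=\HZ_{*}$, integral homology. Let $W=(S^{1}\vee S^{2})\cup e^{3}$, where the cell is attached along $2t-1\in\mathbb Z[t^{\pm1}]\cong\pi_{2}(S^{1}\vee S^{2})$. This is the space of \cite[Example 4.35]{hatcher}, which appears for another purpose in \cite[Remark 4.13]{hs}. The cellular boundary of the $3$-cell is multiplication by $2t-1$ in the universal cover $\widetilde W$, and by $1$ in $W$. Hence $S^{1}\to W$ is a homology equivalence, while
$$H_{2}(\widetilde W)\cong\mathbb Z[t^{\pm1}]/(2t-1)\cong\mathbb Z[1/2].$$
Since $\pi_{2}S^{1}=0$, there is a retraction $W\to S^{1}$. Applying $\Sing$ to it gives an $\HZ_{*}$-equivalence $a:X'=\Sing W\to X=\Sing S^{1}$.

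Let $Z=X\sqcup\Sing\mathbb R$, retracting onto $X$ by the covering $\mathbb R\to S^{1}$. We claim that $Z$ is fibrant in $(\rx)_{\HZ}$. Consider a lifting problem for an injective homology equivalence $A\to B$ and $r:Z\to X$. As $A\to B$ is bijective on components, we may assume that $A$ and $B$ are connected. If $A$ maps to the summand $X$, the given map $B\to X$ is a lift. Otherwise the adjoint map $|B|\to S^{1}$ lifts to $\mathbb R$ over $|A|$, so its class in $H^{1}(B;\mathbb Z)\cong H^{1}(A;\mathbb Z)$ is zero. It therefore lifts to $\mathbb R$ over $|B|$. The lift that agrees with the given one at a point of $|A|$ agrees with it on all of $|A|$, which proves the claim.

Now $X'\times_{X}Z\cong X'\sqcup\Sing\widetilde W$ has nonzero $H_{2}$, whereas $H_{2}(Z)=0$. By Proposition \ref{prop:base}, $a_{*}\dashv a^{*}$ is not a Quillen equivalence.
\end{ex}

\begin{rmk}\label{rmk:kan}
In Example \ref{ex:base}, $X'$ is a retractive space over $X$, and $X'/X$ is weakly equivalent to the contractible space $W/S^{1}$. The inclusion $X\to X'$ is not a weak homotopy equivalence, since $\pi_{2}W\neq 0$. So the converse of Lemma \ref{lem:classes}(3) fails. It follows from Theorem \ref{thm:equiv} that $(\comodx)_{\Kan}$ is not in general right-induced from $(\rx)_{\Kan}$, which answers a question left open in \cite[\S 4.2]{hs}.
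\end{rmk}

\begin{thebibliography}{99}

\bibitem{bhkkrs} M. Bayeh, K. Hess, V. Karpova, M. K\c{e}dziorek, E. Riehl, and B. Shipley, \emph{Left-induced model structures and diagram categories}, Contemp. Math. \textbf{641} (2015), 49--81.

\bibitem{bp} J. Beardsley and M. P\'eroux, \emph{Koszul duality in higher topoi}, arXiv:1909.11724.

\bibitem{bousfield} A. K. Bousfield, \emph{The localization of spaces with respect to homology}, Topology \textbf{14} (1975), 133--150.

\bibitem{bm} V. Braunack-Mayer, \emph{Combinatorial parametrised spectra}, arXiv:1907.08496.

\bibitem{hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{hkrs} K. Hess, M. K\c{e}dziorek, E. Riehl, and B. Shipley, \emph{A necessary and sufficient condition for induced model structures}, J. Topol. \textbf{10} (2017), 324--369.

\bibitem{hs} K. Hess and B. Shipley, \emph{Waldhausen $K$-theory of spaces via comodules}, Adv. Math. \textbf{290} (2016), 1079--1137; arXiv:1402.4719.

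\bibitem{hirschhorn} P. S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr., vol. 99, Amer. Math. Soc., 2003.

\bibitem{hirschhorn-over} P. S. Hirschhorn, \emph{Overcategories and undercategories of cofibrantly generated model categories}, J. Homotopy Relat. Struct. \textbf{16} (2021), 753--768.

\bibitem{hovey} M. Hovey, \emph{Model categories}, Math. Surveys Monogr., vol. 63, Amer. Math. Soc., 1999.

\bibitem{hjr} K. Hristova, J. Jones, and D. Rumynin, \emph{General comodule-contramodule correspondence}, arXiv:2004.12953.

\bibitem{jardine} J. F. Jardine, \emph{Simplicial presheaves}, J. Pure Appl. Algebra \textbf{47} (1987), 35--87.

\bibitem{mr} M. Makkai and J. Rosick\'y, \emph{Cellular categories}, J. Pure Appl. Algebra \textbf{218} (2014), 1652--1664.

\bibitem{ps} M. P\'eroux and B. Shipley, \emph{Coalgebras in symmetric monoidal categories of spectra}, arXiv:1708.02592.

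\bibitem{waldhausen} F. Waldhausen, \emph{Algebraic $K$-theory of spaces}, Algebraic and geometric topology, Lecture Notes in Math., vol. 1126, Springer, 1985, pp. 318--419.

\end{thebibliography}

\end{document}
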